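\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Solvability of a monotone differential inclusion without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Cauchy problem for $\dot x\in F(x)$, where $F$ is a monotone, upper semicontinuous and compact valued map on $\R^n$, always has a local solution if $n\le4$ and may have none if $n\ge5$. So, the Bressan--Cellina--Colombo Theorem extends from cyclically monotone to monotone maps exactly up to dimension four.

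In place of the missing potential we use slopes along orbits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Differential inclusions with a cyclically monotone right hand side were studied by A.~Bressan, A.~Cellina and G.~Colombo in \cite{BCC}; for the general theory see \cite{AuC}. Let $F$ be an upper semicontinuous map with nonempty compact values in $\R^n$. A \emph{local solution} of
\begin{equation}\label{eq:cauchy}
\dot x(t)\in F(x(t)),\qquad x(0)=\bar x,
\end{equation}
is an absolutely continuous curve on some $[0,T]$, $T>0$, which starts at $\bar x$ and satisfies the inclusion almost everywhere. One exists if the values of $F$ are convex. Otherwise the velocities may collide: if $F(x)=\{-\sgn x\}$ for $x\ne0$ and $F(0)=\{-1,1\}$, then no solution starts at $0$. With the opposite sign the map is monotone and two solutions start at $0$.

In \cite{BCC} it is proved that \eqref{eq:cauchy} has a local solution whenever $F$ is cyclically monotone, that is, $F\subset\partial V$ for a convex function $V$. A perturbation was added in \cite{AnC}, and a componentwise monotonicity condition was treated in \cite{FDB}. Collisions of velocities are analysed in \cite{KRT}, where approximate solutions are obtained, and exact ones under further assumptions. For a monotone $F$ the theory of transport equations gives solutions from almost every initial point, see \cite{Amb,LS}, but not from a prescribed one.

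Here we settle the question whether monotonicity alone is enough. To our knowledge it has been open since \cite{BCC}. The proof given there depends on the potential: the increment of $V$ bounds the squared $L^2$ norm of the velocity of an Euler polygon, and this forces the velocities to converge strongly. A monotone map need not have a potential, and its trajectories can wind along arbitrarily thin helices.

Our approach has parallels with the work of M.~Ivanov, M.~Konstantinov and N.~Zlateva \cite{IKZ} on primal lower regular functions, where another tool, the Moreau--Yosida regularization, is unavailable. They retain only the \emph{slope}, and follow an \emph{orbit} of a multivalued map along which the slope obeys a one-sided estimate of Gronwall type. They also add a multiple of the norm in order to create a \emph{sharp minimum}, around which the slope is bounded away from zero. These two devices have analogues here; the theorems of \cite{IKZ} themselves are not needed. An analogue of the first, applied at all scales at once, gives existence. An analogue of the second appears in the counterexample.

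We work with the following notions.

\begin{dfn}
Let $U\subset\R^n$. The map $F:U\rightrightarrows\R^n$ is \emph{hypomonotone} with constant $\lambda\ge0$ if
\begin{equation}\label{eq:hypo}
\ip{p-q}{x-y}\ge-\lambda|x-y|^2,\quad\forall x,y\in U,\ p\in F(x),\ q\in F(y).
\end{equation}
It is \emph{monotone} if this holds with $\lambda=0$, and \emph{strongly monotone} if it holds with some $\lambda<0$. It is \emph{$3$-cyclically monotone} if
$$
\ip{p_0}{x_1-x_0}+\ip{p_1}{x_2-x_1}+\ip{p_2}{x_0-x_2}\le0,\quad\forall x_i\in U,\ p_i\in F(x_i).
$$
\end{dfn}

Cyclic monotonicity implies $3$-cyclic monotonicity, which implies monotonicity. The main result is the following.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[$(a)$] Let $U\subset\R^n$ be open and let $F:U\rightrightarrows\R^n$ be upper semicontinuous with nonempty compact values. Assume that $n\le4$ and $F$ is hypomonotone, or that $n$ is arbitrary and $F$ is $3$-cyclically monotone. Then \eqref{eq:cauchy} has a local solution for each $\bar x\in U$.
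\item[$(b)$] For each $n\ge5$ there are a strongly monotone, upper semicontinuous map $F:\R^n\rightrightarrows\R^n$ with nonempty compact values, and a point $\bar x$, for which \eqref{eq:cauchy} has no local solution.
\end{enumerate}
\end{thm}

Section~\ref{sec:slopes} contains the slope estimates. In Section~\ref{sec:screw} we use them to describe the orbits at small scales. Section~\ref{sec:sharp} provides the building blocks of the counterexample, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Slopes along orbits}\label{sec:slopes}

In this section and the next one $F$ is upper semicontinuous with nonempty compact values and satisfies \eqref{eq:hypo} on a neighbourhood of $0$. We assume that $0\notin F(0)$. Note that \eqref{eq:hypo} remains true for $p\in\co F(x)$ and $q\in\co F(y)$.

Fix $R,M>0$ such that $F$ is defined and bounded by $M$ on the ball $|x|\le R$, and set $T:=R/(2M)$. Let $\tau=\tau_k:=2^{-k}$, where $k$ is so large that $\tau\le T$ and $\lambda\tau\le1/4$. Take any orbit of the map $x\mapsto x+\tau F(x)$ starting at $0$:
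$$
x_0=0,\qquad x_{i+1}=x_i+\tau v_i,\qquad v_i\in F(x_i),\qquad i\tau\le T.
$$
For $i\tau\le t<(i+1)\tau$ and $t\le T$ put
$$
u_k(t):=x_i+(t-i\tau)v_i,\qquad \bar u_k(t):=x_i,\qquad \dot u_k(t):=v_i .
$$
Thus $\dot u_k\in F(\bar u_k)$ and $|u_k-\bar u_k|\le M\tau_k$. The \emph{slope at scale $h$} of the orbit is
$$
g_{k,h}(t):=\frac{|u_k(t+h)-u_k(t)|}{h},\qquad 0\le t\le T-h .
$$
In particular, $g_{k,\tau}(i\tau)=|v_i|$. The next lemma is our counterpart of the slope estimate of \cite{IKZ}.

\begin{lemm}\label{lem:slope}
If $h$ is a multiple of $\tau$, then $t\mapsto e^{2\lambda t}g_{k,h}(t)$ is nondecreasing. Moreover,
\begin{equation}\label{eq:turn}
|v_{i+1}-v_i|^2\le|v_{i+1}|^2-|v_i|^2+2\lambda\tau M^2 .
\end{equation}
\end{lemm}

\begin{proof}
Let $h=m\tau$ and $t=i\tau+\theta$ with $0<\theta<\tau$. Set $X:=x_{i+m}-x_i$ and $W:=v_{i+m}-v_i$, so that $D(t):=u_k(t+h)-u_k(t)=X+\theta W$. From \eqref{eq:hypo} we get $\ip{D}{X}\ge\frac34|X|^2$, hence $|X|^2\le2|D|^2$. Therefore,
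$$
\frac12\frac{d}{dt}|D|^2=\ip WX+\theta|W|^2\ge-2\lambda|D|^2,
$$
which gives the first claim. Applied to $x_{i+1}$ and $x_i$, \eqref{eq:hypo} reads $\ip{v_{i+1}-v_i}{v_i}\ge-\lambda\tau|v_i|^2$. Expanding $|v_{i+1}|^2$ gives \eqref{eq:turn}.
\end{proof}

\begin{lemm}\label{lem:escape}
If $R$ is small enough, then there is $a>0$, independent of $k$, such that $g_{k,h}(0)\ge a$ for all multiples $h\le T$ of $\tau_k$.
\end{lemm}

\begin{proof}
Let $K:=\co F(0)$ and $\sigma(z):=\max_{q\in K}\ip qz$. We claim that $\sigma$ grows sharply on $K$: for some $a>0$,
\begin{equation}\label{eq:sharp}
\sigma(q)\ge3a|q|,\quad\forall q\in K.
\end{equation}
If not, there are nonzero $q_j\in K$ with $q_j/|q_j|\to\nu$ and $\sigma(\nu)\le0$. Then $\ip{q_j}{\nu}\le0$ for all $j$, although $\ip{q_j/|q_j|}{\nu}\to1$.

Decrease $a$ so that $a\le\dist(0,F(0))$, and set $\eps:=a^2/(M+3a)$. Let $R$ be so small that $\lambda R\le a$ and $F(x)$ lies within distance $\eps$ of $K$ for $|x|\le R$.

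We show by induction that $|x_i|\ge ai\tau$. This is clear for $i=1$. If it holds for $i$, then the mean velocity $w:=x_i/(i\tau)$ satisfies $|w|\ge a$ and $\dist(w,K)\le\eps$. By \eqref{eq:sharp}, $\sigma(w)\ge3a|w|-(M+3a)\eps\ge2a|w|$. Now \eqref{eq:hypo} gives
$$
\ip{v_i}{x_i}\ge\sigma(x_i)-\lambda|x_i|^2\ge a|x_i|,
$$
so $|x_{i+1}|\ge|x_i|+a\tau$.
\end{proof}

Fix such an $R$ and pass to a subsequence along which $u_k\to u$ uniformly on $[0,T]$. Then $\dot u_k\to\dot u$ weakly$^*$. By the last two lemmas, $|u(t+h)-u(t)|\ge ae^{-2\lambda T}h$ when $h$ is a power of $2$. Hence $\dot u(t)\ne0$ wherever the derivative exists.

\begin{prop}\label{pro:times}
For almost every $t\in(0,T)$ there are a subsequence, times $t_k\to t$ and a linear functional $\ell$ with the following properties, in which $x:=u(t)$, $v:=\dot u(t)$ and $p_k:=u_k(t_k)$.
\begin{enumerate}
\item[$(i)$] $\ip qv=|v|^2$ for all $q\in F(x)$.
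\item[$(ii)$] $\ell(v)>0$, and $\ell(p_k-x)=0$ for all $k$.
\item[$(iii)$] If $h_k\ge\tau_k$ are powers of $2$ and $h_k\to0$, then for all $i,j\in\N$ the oscillation of $g_{k,ih_k}$ on $[t_k-jh_k,t_k+jh_k]$ tends to $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be differentiable at $t\in(0,T)$ and let $q\in F(x)$. Passing to the limit in \eqref{eq:hypo}, we get
$$
\ip{\dot u(s)-q}{u(s)-x}\ge-\lambda|u(s)-x|^2\quad\text{for a.e. }s.
$$
The integrals of the left hand side over $[t,t+h]$ and $[t-h,t]$ are equal to $\pm\frac{h^2}{2}(|v|^2-\ip qv)+o(h^2)$. Those of the right hand side are $O(h^3)$. This proves $(i)$.

Fix a point of differentiability $t_*$ and set $\ell:=\ip{\cdot}{\dot u(t_*)}$. It is enough to obtain $(ii)$ and $(iii)$ for almost every $t$ in some neighbourhood of $t_*$. By $(i)$ at $t_*$ and upper semicontinuity, there are $c>0$ and a compact interval $I\subset(0,T)$ centred at $t_*$ such that $\ell(\dot u_k)\ge c$ on $I$ for all large $k$. Let $I_0$ be the middle half of $I$. For $t\in I_0$ and large $k$ there is a unique $t_k=\varphi_k(t)\in I$ with $\ell(u_k(t_k))=\ell(u(t))$. The maps $\varphi_k$ tend to the identity and are bi-Lipschitz, uniformly in $k$. Also, $\ell(\dot u)\ge c$ on $I_0$, so $(ii)$ holds.

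Write $\tilde g_{k,h}(s):=e^{2\lambda s}g_{k,h}(s)$, and for $s\in I$ let
$$
\Omega_k(s):=\sum_{h,i,j}2^{-i-j}h^{-1/2}\big(\tilde g_{k,ih}(s+jh)-\tilde g_{k,ih}(s-jh)\big).
$$
Here $h\in[\tau_k,1]$ runs over powers of $2$, and $i,j\ge1$ over integers with $(i+j)h\le\dist(I,\{0,T\})$. By Lemma~\ref{lem:slope} each difference is nonnegative and its integral over $I$ is at most $2jhMe^{2\lambda T}$. So, the integrals $\int_I\Omega_k$ are bounded, and hence so are $\int_{I_0}\Omega_k\circ\varphi_k$. By Fatou's Lemma, for almost every $t\in I_0$ the numbers $\Omega_k(t_k)$ are bounded along a subsequence. Along it, the oscillation in $(iii)$ is $O(h_k^{1/2})$.
\end{proof}

\section{Screw lines}\label{sec:screw}

A continuous curve $\gamma:\R\to\R^n$ is a \emph{screw line} if $|\gamma(s+b)-\gamma(s)|$ does not depend on $s$, for each $b>0$. The shifts of the parameter then extend to a one-parameter group of isometries of the affine hull of $\gamma$. This leads to a classical normal form.

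\begin{thm}[see \cite{vNS}]\label{thm:screw}
Each screw line in $\R^n$ can be written as
\begin{equation}\label{eq:screw}
\gamma(s)=c+sd+y(s),\qquad y(s)=\sum_{j=1}^m(a_j\cos\omega_js+b_j\sin\omega_js),
\end{equation}
where $m\ge0$, the numbers $\omega_j>0$ are distinct, $|a_j|=|b_j|>0$, and the vectors $d,a_1,b_1,\dots,a_m,b_m$ are mutually orthogonal.
\end{thm}

We call $d$ the \emph{drift} of $\gamma$. Note that
\begin{equation}\label{eq:S}
\ip{\dot y(s)}{y(s+\eps)}=S(\eps):=\sum_{j=1}^m\omega_j|a_j|^2\sin\omega_j\eps .
\end{equation}

For the rest of this section fix $t$, $t_k$, $\ell$, $x$, $v$ and $p_k$ as in Proposition~\ref{pro:times}, and let $K:=\co F(x)$. We pass to further subsequences without relabelling. If $h_k\to0$ and $h_k/\tau_k\to\infty$, then along a subsequence the $M$-Lipschitz curves
$$
\gamma_k(s):=\frac{u_k(t_k+h_ks)-p_k}{h_k}
$$
converge locally uniformly on $\R$. We call the limit $\gamma$ a \emph{blow-up at scales $h_k$}. For blow-ups of monotone maps at a fixed point, compare \cite{AA}.

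\begin{lemm}\label{lem:blow}
Each blow-up $\gamma$ is a screw line, and $\dot\gamma(s)\in K$ for all $s$. If $z_k\to z$, $q_k\in\co F(p_k+h_kz_k)$ and $q_k\to q$ along a subsequence, then
\begin{equation}\label{eq:related}
\ip{\dot\gamma(s)-q}{\gamma(s)-z}\ge0,\quad\forall s\in\R .
\end{equation}
\end{lemm}

\begin{proof}
Suppose that the $h_k$ are powers of $2$. Proposition~\ref{pro:times}$(iii)$, applied to $2^{-l}h_k$, shows that $|\gamma(s+b)-\gamma(s)|$ is constant for $b=i2^{-l}$. By continuity this holds for all $b$. In general, $\gamma$ is a rescaling of a blow-up at the nearest powers of $2$. So, $\gamma$ is a screw line, and in particular it is smooth.

We have $\dot\gamma_k\to\dot\gamma$ weakly$^*$ and $\dist(\dot\gamma_k,F(x))\to0$ locally uniformly, whence $\dot\gamma\in K$. The functions $\bar\gamma_k(s):=(\bar u_k(t_k+h_ks)-p_k)/h_k$ also converge to $\gamma$ locally uniformly. By \eqref{eq:hypo},
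$$
\ip{\dot\gamma_k(s)-q_k}{\bar\gamma_k(s)-z_k}\ge-\lambda h_k|\bar\gamma_k(s)-z_k|^2,
$$
and \eqref{eq:related} follows in the limit.
\end{proof}

The restriction $n\le4$ is needed only in the next lemma.

\begin{lemm}\label{lem:drift}
Let $n\le4$, or let $F$ be $3$-cyclically monotone. If the drift $d$ of a blow-up $\gamma$ does not belong to $F(x)$, then $\gamma(s)=sd$.
\end{lemm}

\begin{proof}
Write $\gamma$ as in \eqref{eq:screw}. Since $\gamma(0)=0$, we have to show that $m=0$. Assume that $m\ge1$. Then $S(\eps)>0$ and $2S(\eps)-S(2\eps)>0$ for small $\eps>0$.

Let $F$ be $3$-cyclically monotone. Apply the defining inequality to the pairs $(\bar u_k,\dot u_k)$ at the times $t_k+h_ks_i$, $i=0,1,2$, divide by $h_k$, and pass to the weak$^*$ limit in $(s_0,s_1,s_2)$. The same inequality results for the pairs $(\gamma(s_i),\dot\gamma(s_i))$. For $s_i=i\eps$ it reads $2S(\eps)-S(2\eps)\le0$, a contradiction.

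Let now $n\le4$. Suppose first that $(x-p_k)/h_k\to z$ along a subsequence. Then \eqref{eq:related} holds with this $z$ and every $q\in K$. Taking $q=\dot\gamma(s-\eps)$ and using \eqref{eq:S}, we get
$$
\ip{\dot y(s)-\dot y(s-\eps)}{c-z}\ge S(\eps)>0,\quad\forall s\in\R .
$$
This is impossible, because the left hand side has mean value zero.

So, $|p_k-x|/h_k\to\infty$, and we may assume that $(p_k-x)/|p_k-x|\to\nu$. By Proposition~\ref{pro:times}$(ii)$ the vectors $\nu$ and $v$ are linearly independent. Hence the affine subspace
$$
L:=\Big\{q\in\R^n:\ \ip qv=|v|^2,\ \ip q\nu=\max_{q'\in K}\ip{q'}{\nu}\Big\}
$$
has dimension $n-2\le2$.

Let $z_k$ be bounded. Every cluster point $q$ of a sequence $q_k\in F(p_k+h_kz_k)$ belongs to $F(x)\cap L$. Indeed, $q\in F(x)$ by upper semicontinuity, so $\ip qv=|v|^2$. Writing \eqref{eq:hypo} for the points $p_k+h_kz_k$ and $x$, and dividing by $|p_k-x|$, gives $\ip{q-q'}{\nu}\ge0$ for all $q'\in K$.

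In particular, $\dist(\dot\gamma_k,L)\to0$ locally uniformly, so $\dot\gamma(s)\in L$ for all $s$. This forces $m=1$ and $L=d+\Pi$, where $\Pi$ is the plane spanned by $a_1$ and $b_1$. Take a cluster point $q$ as above with $z_k=c$. Since $d-q\in\Pi$, \eqref{eq:related} becomes
$$
0\le\ip{d-q+\dot y(s)}{sd+y(s)}=\ip{d-q}{y(s)},\quad\forall s\in\R.
$$
As $y(s)$ runs over a circle in $\Pi$ centred at $0$, we get $d=q\in F(x)$, a contradiction.
\end{proof}

The mean velocity of the orbit could still move from $F(x)$ to $v$ gradually, over very many scales. Finite dimensionality rules this out.

\begin{prop}\label{pro:exist}
Let $n\le4$, or let $F$ be $3$-cyclically monotone. Then $v\in F(x)$.
\end{prop}

\begin{proof}
Assume that $\rho:=\dist(v,F(x))>0$. Set
$$
w_k(h):=\frac{u_k(t_k+h)-p_k}{h},\qquad H_k:=\big(\tau_k+|t_k-t|+\|u_k-u\|_\infty\big)^{1/2}.
$$
Since $u$ is differentiable at $t$, we have $w_k(h)\to v$ uniformly for $H_k\le h\le H_k^{1/2}$. On the other hand, Proposition~\ref{pro:times}$(iii)$ with $h_k=\tau_k$, together with \eqref{eq:turn}, gives $w_k(j\tau_k)-\dot u_k(t_k)\to0$ for each fixed $j$. Hence
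\begin{equation}\label{eq:fine}
\liminf_{k\to\infty}|w_k(j\tau_k)-v|\ge\rho,\quad\forall j\in\N .
\end{equation}

Fix $0<r_0<r_1<\dots<r_{n+1}<\rho$. For large $k$ let $h_k^i$ be the largest $h\le H_k$ such that $|w_k(h)-v|\ge r_i$. Then $h_k^j\le h_k^i$ for $j\ge i$, and $h_k^i/\tau_k\to\infty$ by \eqref{eq:fine}. Along a common subsequence take blow-ups $\gamma^i$ at scales $h_k^i$, with drifts $d_i$. By the choice of the scales,
$$
|\gamma^i(1)-v|=r_i,\qquad |\gamma^i(s)/s-v|\le r_i,\quad\forall s\ge1 .
$$
Therefore $|d_i-v|\le r_i<\rho$, and Lemma~\ref{lem:drift} gives $\gamma^i(s)=sd_i$. In particular,
\begin{equation}\label{eq:di}
w_k(h_k^i)\to d_i,\qquad |d_i-v|=r_i .
\end{equation}

Let $q$ be a cluster point of $\dot u_k(s_k)$, where $|s_k-t_k|\le h_k^i$. By \eqref{eq:related} there is $z$ such that $\ip{d_i-q}{sd_i-z}\ge0$ for all real $s$, so $\ip q{d_i}=|d_i|^2$. Thus $\ip{\dot u_k}{d_i}\to|d_i|^2$ uniformly on $[t_k,t_k+h_k^i]$. Averaging over $[t_k,t_k+h_k^j]$ and using \eqref{eq:di}, we obtain
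$$
\ip{d_j}{d_i}=|d_i|^2,\quad\forall j\ge i .
$$
It follows that $d_j-d_{j-1}$ is orthogonal to $d_0,\dots,d_{j-1}$. So, the $n+1$ vectors $d_j-d_{j-1}$, $1\le j\le n+1$, are mutually orthogonal. They are nonzero by \eqref{eq:di}, which is impossible in $\R^n$.
\end{proof}

\section{Sharp fields}\label{sec:sharp}

We write the points of $\R^4$ as $z=(\xi,\zeta)$, where $\zeta\in\R$ and $\xi=(y,w)\in\R^2\times\R$. The standard basis vectors are $e_1,e_2,\dots$, and $J$ is the rotation of $\R^2$ by a right angle.

Some maps below jump across $\{w=0\}$, and the jump, taken in the direction of increasing $w$, is a nonnegative multiple of $e_3$. Apart from this jump they are locally Lipschitz off $\{\xi=0\}$. Integration along almost every segment shows that such a map $G$ satisfies \eqref{eq:hypo} on $\{w\ne0\}$, provided that $\ip{DG\,h}{h}\ge-\lambda|h|^2$ almost everywhere, for all vectors $h$.

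The gradient of a multiple of the norm is bounded away from zero and drives all points outwards. We modify it so that the lower bound survives, but a closed trajectory appears.

\begin{lemm}\label{lem:core}
Let $\Gamma:=\{(y,0):\ |y|=1\}\subset\R^3$. There are $\Lambda\ge1$ and a bounded monotone map $B:\{w\ne0\}\to\R^3$, of the kind just described, such that
\begin{enumerate}
\item[$(i)$] $B(\xi)=N(\xi):=\Lambda\xi/|\xi|$ for $|\xi|\ge4$;
\item[$(ii)$] $|B(\xi)|\ge1/3$ and $\ip{B(\xi)}{\xi}\ge0$;
\item[$(iii)$] $|B(\xi)-(Jy,0)|\le8\dist(\xi,\Gamma)$ for $|\xi|\le2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let
$$
B_0(y,w):=\Big(Jy+|w|y+\tfrac12(|y|^2-1)^+y,\ \ w+\tfrac12(1-|y|^2)^+\sgn w\Big).
$$
Its jump is $(1-|y|^2)^+e_3$. For $h=(a,b)\in\R^2\times\R$ the value of $\ip{DB_0\,h}{h}$ is $|w||a|^2+b^2$ if $|y|<1$, and
$$
\Big(|w|+\tfrac12(|y|^2-1)\Big)|a|^2+\ip ya^2+b\ip ya\sgn w+b^2
$$
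if $|y|>1$. Both are nonnegative. Clearly, $\ip{B_0(\xi)}{\xi}\ge0$ and
$$
|B_0|\ge\max\big\{|y|,\tfrac12(1-|y|^2)\big\}\ge1/3 .
$$
Since $|w|$ and $\big||y|-1\big|$ do not exceed $\dist(\xi,\Gamma)$, the map $B_0$ satisfies $(iii)$.

Put $\eta(r):=\min\{1,(4-r)^+\}$, $\theta(r):=\min\{1,(r-2)^+/2\}$ and
$$
B(\xi):=\eta(|\xi|)B_0(\xi)+\theta(|\xi|)N(\xi),\qquad \Lambda:=8\sup_{|\xi|\le4}|B_0(\xi)| .
$$
The second summand is the gradient of a convex function. The derivative of $\eta$ contributes only for $3<|\xi|<4$. There its contribution has norm at most $\Lambda/8$, while the eigenvalues of the derivative of the second summand are at least $\Lambda/8$. So, $B$ is monotone. Finally, $|B|^2\ge\eta^2|B_0|^2+\theta^2\Lambda^2\ge1/9$, and the remaining properties are immediate.
\end{proof}

\begin{dfn}
An \emph{$\eps$-field} is a map $G:\R^4\rightrightarrows\R^4$ with closed graph and nonempty values, which is hypomonotone with constant $\eps$ and satisfies
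$$
|q|\le\eps,\qquad \ip qz\ge-\eps|z|^2,\qquad\forall z\in\R^4,\ q\in G(z).
$$
We denote by $\Phi_G(z_0)$ the set of the end points $z(1)$ of all solutions of $\dot z\in G(z)$, $z(0)=z_0$, on $[0,1]$.
\end{dfn}

We will define a field by a formula on a dense set and then take the closure of the graph. The three inequalities pass to the closure.

The next proposition gives five fields whose successive action never ends at the origin, yet leaves every \emph{nonzero} point near the origin close to it.

\begin{prop}\label{pro:stage}
For each $\eps\in(0,1)$ there are $\eps$-fields $G_1,\dots,G_5$ such that $\Psi:=\Phi_{G_5}\circ\dots\circ\Phi_{G_1}$ satisfies
\begin{equation}\label{eq:nonzero}
0\notin\Psi(z),\quad\forall z\in\R^4,
\end{equation}
and for each $r>0$ there is $r'>0$ such that
\begin{equation}\label{eq:small}
0<|z|\le r',\ z'\in\Psi(z)\ \Longrightarrow\ |z'|\le r .
\end{equation}
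\end{prop}

\begin{proof}
For $j\ge1$ let $D_j:=[2^{-j},2^{1-j}]$, let $c_j$ be its midpoint, and let $D_j'$ be the concentric closed interval of length $e^{-\eps}2^{-j}$. Take smooth even functions $\chi_j:\R\to[0,1]$ such that $\chi_j(\zeta)=1$ for $|\zeta|\in D_j'$, with support in the interior of $D_j\cup(-D_j)$. Choose $\rho_j\in(0,\eps2^{-j})$ so small that $\rho_j\chi_j$ is $\eps$-Lipschitz and
$$
\mu_j:=\rho_j(\chi_j')^2
$$
is $1$-Lipschitz. Take a positive nondecreasing function $\vartheta$ on $(0,1]$ such that
\begin{equation}\label{eq:thin}
\vartheta(2^{1-j})<\rho_je^{-8/\rho_j},\quad\forall j\ge1.
\end{equation}
Finally, set $a_1:=\eps/2$ and $a_{i+1}:=\min\{a_i/2,\eps\vartheta(a_i)\}$.

\emph{The first four fields.} Let
\begin{align*}
G_1&:=\eps\min\{|\xi|,1\}(\sgn\zeta)\,e_4, & G_2&:=\phi(\zeta)e_4,\\
G_3&:=\psi(\zeta)e_4, & G_4&:=\sum_j\rho_j\chi_j(\zeta)\,e_1 .
\end{align*}
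Here $G_1$ is initially defined for $\zeta\ne0$, and $\phi$, $\psi$ are odd. The function $\phi$ equals $2(a_i-a_{i+1})$ on $(a_{i+1},a_i)$ and $\eps$ on $(a_1,\infty)$. The function $\psi$ equals $-\eps(\zeta-c_j)$ in the interior of $D_j$ and $0$ on $(1,\infty)$.

These are $\eps$-fields. Indeed, they are bounded by $\eps$ and vanish at the origin. The field $G_1$ is a nonnegative $\eps$-Lipschitz function times a monotone map of norm one, the functions $\phi(\zeta)$ and $\psi(\zeta)+\eps\zeta$ are nondecreasing, and $G_4$ is $\eps$-Lipschitz.

\emph{The fifth field.} Let $P$ be the nearest point projection of $\R^3$ onto the ball $|\xi|\le4$. For $w\ne0$ and $|\zeta|\in D_j$ set
$$
H(\xi,\zeta):=\chi_j(\zeta)B(\xi/\rho_j)+(1-\chi_j(\zeta))N(\xi)+\mu_j(\zeta)P(\xi/\rho_j),
$$
and let $H:=N$ for the other values of $\zeta$. The map $H$ is bounded. Near a point $(\xi,0)$ with $\xi\ne0$ it equals $(\Lambda+4\sum_j\mu_j)\xi/|\xi|$, so it is Lipschitz there. Thus the criterion stated before Lemma~\ref{lem:core} applies to $(H,0)$.

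Let $C:=\sup|B-N|$ and $h=(a,b)\in\R^3\times\R$. The maps $B$, $N$ and $P$ are monotone. If $|\xi|<4\rho_j$, then $DP$ is the identity at $\xi/\rho_j$, so
$$
\ip{DH\,h}{a}\ge(\chi_j')^2|a|^2-C|\chi_j'||a||b|-4|a||b|\ge-\Big(\frac{C^2}4+2\Big)|h|^2 .
$$
If $|\xi|>4\rho_j$, then $B(\xi/\rho_j)=N(\xi)$ and $\ip{DH\,h}{a}\ge-2|h|^2$. Hence $(H,0)$ is hypomonotone. The last two summands of $H$ are nonnegative multiples of $\xi$, so Lemma~\ref{lem:core}$(ii)$ gives
$$
\ip H\xi\ge0,\qquad |H|^2\ge\chi_j^2/9+(1-\chi_j)^2\ge1/18 .
$$
Therefore $G_5:=\kappa(H,0)$ is an $\eps$-field for a small $\kappa\in(0,1)$, and $0\notin G_5(0)$.

Along a solution of $\dot z\in G_5(z)$ the function $e^{\eps t}|z(t)|$ is nondecreasing. A solution ending at $0$ would thus vanish identically, which contradicts $0\notin G_5(0)$. This proves \eqref{eq:nonzero}.

\emph{Proof of \eqref{eq:small}.} We follow a small $z\ne0$ through the five fields, denoting its current position by $(\xi,\zeta)$. The first three fields do not change $\xi$.

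If $\xi=0$, then $G_1$ does not move the point. If $\xi\ne0$, then $|\dot\zeta|=\eps|\xi|$ almost everywhere. So, $\zeta$ vanishes only on a null set of times, and $|\zeta|$ increases by $\eps|\xi|$. In both cases we end with $\zeta\ne0$ and $\eps|\xi|\le|\zeta|\le2|z|$. Thus $|\zeta|\in(a_{i+3},a_{i+2}]$ for some $i$, and $i\to\infty$ as $z\to0$.

The field $G_2$ carries $|\zeta|$ across each interval $(a_{l+1},a_l)$ in time $1/2$. We end with $|\zeta|\in(a_{i+1},a_i]$ and
$$
|\xi|\le a_{i+2}/\eps\le\vartheta(a_{i+1})\le\vartheta(|\zeta|).
$$

Under $G_3$ the interior of each $D_j$ is invariant and is contracted towards $c_j$ at rate $\eps$. At a common end point of two such intervals both admissible velocities are nonzero, so a solution leaves this point at once. Hence we end with $|\zeta|\in D_j'$ and $|\xi|\le\vartheta(2^{1-j})$ for some $j$, and $j\to\infty$ as $z\to0$.

From now on $\zeta$ is constant, $\chi_j(\zeta)=1$ and $\mu_j(\zeta)=0$. The field $G_4$ adds $\rho_je_1$ to $\xi$. During the motion under $G_5$ consider
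$$
E(t):=\xi(t)/\rho_j-\big(\cos(\kappa t/\rho_j),\sin(\kappa t/\rho_j),0\big).
$$
By \eqref{eq:thin}, $|E(0)|<e^{-8/\rho_j}$. Since $J$ is skew-symmetric, Lemma~\ref{lem:core}$(iii)$ gives $\frac12\frac{d}{dt}|E|^2\le\frac{8}{\rho_j}|E|^2$ as long as $|E|<1$. By Gronwall's Lemma $|E|<1$ on $[0,1]$. So, the final position satisfies $|\xi|\le2\rho_j$ and $|\zeta|\le2^{1-j}$, which proves \eqref{eq:small}.
\end{proof}

\section{Monotone inclusions}\label{sec:main}

We now place infinitely many such stages so that they accumulate at time zero. Each of them pushes a solution away from the origin, but only negligibly if an earlier one has already done so. There is no first stage, and the resulting contradiction has the pattern of Yablo's paradox \cite{Y}.

\begin{lemm}\label{lem:nonaut}
For each $\delta\in(0,1)$ there is a map $\mathcal G:\R\times\R^4\rightrightarrows\R^4$ with closed graph and nonempty values such that
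\begin{equation}\label{eq:joint}
|q|\le\delta,\qquad\ip{q-q'}{z-z'}\ge-\delta|z-z'|\big(|z-z'|+|t-t'|\big)
\end{equation}
for all $q\in\mathcal G(t,z)$ and $q'\in\mathcal G(t',z')$, and the problem $\dot z\in\mathcal G(t,z)$, $z(0)=0$, has no local solution.
\end{lemm}

\begin{proof}
We choose positive numbers $\eps_k\le\delta4^{-k}/100$ by induction. Once $\eps_k$ is chosen, let $G_{k,1},\dots,G_{k,5}$ and $\Psi_k$ be given by Proposition~\ref{pro:stage} for $\eps=\eps_k$. Because of \eqref{eq:nonzero}, property \eqref{eq:small} passes to compositions of the maps $\Psi_1,\dots,\Psi_k$. So, we can take $\eps_{k+1}\le\eps_k/4$ such that for all $0\le m<k$,
\begin{equation}\label{eq:choice}
0<|z|\le10\eps_{k+1},\ z'\in\Psi_{m+1}\circ\dots\circ\Psi_k(z)\ \Longrightarrow\ |z'|\le1/k .
\end{equation}

Divide $[2^{-k},2^{1-k}]$ into five equal intervals. On the $i$-th of them put
$$
\mathcal G(t,z):=\beta(t)G_{k,i}(z),
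$$
where $\beta$ is the symmetric tent function of integral one which vanishes at the end points. For $t\notin(0,1]$ put $\mathcal G:=\{0\}$. The maximum and the Lipschitz constant of $\beta$ are at most $100\cdot4^k\le\delta/\eps_k$. If $t$ and $t'$ lie in the same interval, \eqref{eq:joint} follows from the identity
$$
\beta(t)g-\beta(t')g'=\beta(t)(g-g')+(\beta(t)-\beta(t'))g' .
$$
Otherwise it follows from $|q|+|q'|\le\delta|t-t'|$. The last estimate also shows that the graph is closed at $t=0$ and at the end points.

Let $z(\cdot)$ be a local solution with $z(0)=0$, and set $z_k:=z(2^{-k})$ for large $k$. A change of time on each interval shows that $z_{k-1}\in\Psi_k(z_k)$. By \eqref{eq:nonzero} all $z_k$ are nonzero. Also,
$$
|z_k|\le5\sum_{j>k}\eps_j\le10\eps_{k+1}.
$$
Fix a large $m$. From \eqref{eq:choice} we get $|z_m|\le1/k$ for all $k>m$. So, $z_m=0$, a contradiction.
\end{proof}

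\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(a)$ We may assume that $\bar x=0$. If $0\in F(0)$, then the constant curve is a solution. Otherwise the curve $u$ of Section~\ref{sec:slopes} is a solution, by Propositions~\ref{pro:times} and~\ref{pro:exist}.

$(b)$ It suffices to treat $n=5$; for larger $n$ take the product with the identity map. Let $\bar x:=e_5$ and let $V$ be the closed ball of radius $1/2$ centred at $\bar x$. On a neighbourhood of $V$ consider
$$
\pi(x):=\frac{(x_1,x_2,x_3,x_4)}{|x|+x_5}.
$$
This is the radial projection onto the unit sphere followed by the stereographic projection. It is homogeneous of degree zero and conformal on spheres:
\begin{equation}\label{eq:conformal}
D\pi(x)x=0,\qquad D\pi(x)D\pi(x)^T=(|x|+x_5)^{-2}\,\mathrm{Id}.
\end{equation}
Fix a smooth function $\omega\ge0$, supported in $V$, which equals $(|x|+x_5)^2$ near $\bar x$. With $\mathcal G$ from Lemma~\ref{lem:nonaut} define
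$$
F(x):=x+\omega(x)D\pi(x)^T\,\mathcal G\big(\ln|x|,\pi(x)\big),\quad x\in V,
$$
and $F(x):=\{x\}$ for $x\notin V$. This map is locally bounded and has closed graph, so it is upper semicontinuous with nonempty compact values.

We check that $F$ is strongly monotone for small $\delta$. Below, the constants depend only on $\pi$ and $\omega$. Let $x,x'\in V$, and let $p\in F(x)$ and $p'\in F(x')$ correspond to the elements $q$ and $q'$ of $\mathcal G$. Both $D\pi(x)(x-x')$ and $D\pi(x')(x-x')$ differ from $\pi(x)-\pi(x')$ by $O(|x-x'|^2)$, and $\omega$ is Lipschitz. Hence \eqref{eq:joint} gives
\begin{align*}
\ip{p-p'}{x-x'}&\ge|x-x'|^2+\omega(x)\ip{q-q'}{\pi(x)-\pi(x')}-C_1\delta|x-x'|^2\\
&\ge(1-C_2\delta)|x-x'|^2 .
\end{align*}
If $x\in V$ and $x'\notin V$, the same final bound, with a larger $C_2$ if necessary, follows from $\omega(x)=O(|x-x'|)$. Outside $V$ the map is the identity. It remains to take $\delta$ with $C_2\delta<1$.

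Suppose that $x(\cdot)$ is a local solution of \eqref{eq:cauchy}. The first identity in \eqref{eq:conformal} gives $\ip{\dot x}{x}=|x|^2$, so $\ln|x(t)|=t$. The two identities then show that $z:=\pi\circ x$ satisfies $\dot z\in\mathcal G(t,z)$ for almost all small $t$, with $z(0)=0$. This contradicts Lemma~\ref{lem:nonaut}.
\end{proof}

\end{document}
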